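# Positivity and Partial Regularity for a Fourth Order Diffusion Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak solutions of the quantum drift diffusion (Derrida–Lebowitz–Speer–Spohn) equation on the $d$-dimensional torus, with a smooth potential and without any restriction on the initial datum. In every dimension, we prove that the logarithm of the density belongs to $L^2_tH^1_x$ at positive times. The solution is smooth and strictly positive outside a closed set of parabolic codimension at least two, and everywhere after a time that does not depend on the datum. For $d\le3$, it is smooth and strictly positive on the whole torus at all times outside a closed null set. The proofs rest on a second order parabolic inequality hidden in the equation, which appears when the Fokker–Planck semigroup is applied to the square root of the solution. The result for $d\le 3$ also uses Onofri's inequality with its sharp constant.

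## 1. Introduction

### 1.1. The QDD equation

This paper concerns the zeros and the singularities of non-negative solutions to
$$
\partial_tu=-\nabla^2:(u\nabla^2\log u)+\nabla\cdot(u\nabla W),\qquad t>0,\quad x\in\Omega:=\mathbb R^d/\mathbb Z^d, \tag{1}
$$
where $W\in C^\infty(\Omega)$ is given. Equation (1) is the *quantum drift diffusion (QDD)* or *Derrida–Lebowitz–Speer–Spohn (DLSS)* equation. It describes interface fluctuations in a spin system [DLSS] and electron transport in semiconductors. Its principal part can be written in the forms
$$
\nabla^2:(u\nabla^2\log u)=2\nabla\cdot\Big(u\nabla\frac{\Delta\sqrt u}{\sqrt u}\Big)=\Delta^2u-4\nabla^2:(\nabla\sqrt u\otimes\nabla\sqrt u).
$$

The theory of weak solutions is well developed. Global existence is proved in [JP, JM, GST], and uniqueness in a regularity class in [F1]. For $W=0$, Matthes, Savaré and Schlichting [MSS] have recently constructed a canonical contraction semigroup in every dimension.

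Much less is known about the vacuum $\{u=0\}$, where the equation is singular. The question goes back to Bleher, Lebowitz and Speer [BLS], who showed for $d=1$ that a positive solution remains classical as long as it stays away from zero. In one dimension, $-\int\log u$ is a Lyapunov functional for $W=0$. It bounds $\log u$ in $L^2_tH^2_x$ and so gives positivity at almost every time [JP, DGJ]. This argument breaks down for $d\ge2$, since $y=\log u$ satisfies
$$
\frac{d}{dt}\int_\Omega y=\int_\Omega\big(|\nabla^2y|^2-\nabla^2y[\nabla y,\nabla y]\big),
$$
and the cubic term is no longer a divergence.

In several dimensions, supports are known to spread with infinite speed [F2], and data close to a constant produce global smooth solutions [BG]. For general data it was, to our knowledge, not known whether the vacuum has measure zero, and no partial regularity theorem was available.

### 1.2. Structural properties

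Let $\sqrt\pi$ be the positive ground state of $-2\Delta+W$, normalized so that $\pi=e^{-V}$ is a probability density. After adding a constant to $W$, we have $W=\frac12|\nabla V|^2-\Delta V$. Set
$$
\mathcal L=\Delta-\nabla V\cdot\nabla,\qquad P_s=e^{s\mathcal L},
$$
and let $\lambda_*>0$ be the spectral gap of $-\mathcal L$ in $L^2(\pi)$. The semigroup $P_s$ is the Fokker–Planck flow for densities relative to $\pi$.

A close relation between this flow and (1) was found in [DM, MMS]. Maas and Matthes [MM] used it to design a finite volume scheme and to determine its long-time behavior. In those works the relation connects two functionals, the entropy and the Fisher information. Our starting point is that the two flows are also related *pointwise*:
$$
L(t,s,x):=\log P_s\sqrt{u(t)/\pi}\,(x)\qquad\text{satisfies}\qquad \partial_tL+\partial_s^2L\ge0. \tag{2}
$$
For each fixed $x$, the function $L$ is thus a subsolution of the one-dimensional heat equation on the half line $s>0$, in reversed time. Its boundary value at $s=0$ is $\frac12\log(u/\pi)$. Neither the dimension nor the potential appears in the inequality, and no convexity of $V$ is needed.

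### 1.3. Weak solutions and main result

Write $w=\sqrt u$ and $b=\nabla W$. We call $u$ a *weak solution* if $u(t)$ is a probability density for a.e. $t>0$, if $w\in L^2_{\rm loc}((0,\infty);H^2(\Omega))$, and if
$$
\partial_tu+\Delta^2u=4\nabla^2:(\nabla w\otimes\nabla w)+\nabla\cdot(ub) \tag{3}
$$
holds in the sense of distributions. This is the regularity provided by the existence theory [JM, GST]. Nothing is assumed at $t=0$. Neumann conditions on a cube are included by reflection whenever the even extension of $W$ is smooth.

The *singular set* $\Sigma\subset(0,\infty)\times\Omega$ is the complement of the largest open set on which $u$ agrees a.e. with a smooth and strictly positive function. For $z=(t,x)$, let $Q_r(z)=(t-r^4,t+r^4)\times B_r(x)$.

**Theorem 1.** *Let $u$ be a weak solution in dimension $d\ge1$, and let $I\subset(0,\infty)$ be a compact interval. The constants below depend on $d$, $W$ and their subscripts, but not on $u$.*

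*(a) One has $u>0$ a.e., and*
$$
\int_I\|\log u(t)\|_{H^1}^2\,dt\le C_I .
$$
*For every non-negative $\chi\in C_c^\infty(0,\infty)$, one has $\int\chi(t)\log u(t,x)\,dt\ge-C_\chi$ for a.e. $x$.*

*(b) For all $r>0$,*
$$
\big|\{z\in I\times\Omega:\ Q_r(z)\cap\Sigma\neq\emptyset\}\big|\le C_I\,r^2 .
$$
*In particular, $\Sigma$ has parabolic Hausdorff dimension at most $d+2$, whereas space-time has dimension $d+4$.*

*(c) If $d\le3$, there is an open set $\mathcal R\subset(0,\infty)$ of full measure such that $u$ is smooth and strictly positive on $\mathcal R\times\Omega$.*

*(d) There is a time $T_*=T_*(d,W)$ such that $u$ is smooth and strictly positive on $[T_*,\infty)\times\Omega$. For all $k\in\mathbb N$ and $0<\lambda<\lambda_*$,*
$$
\|u(t)/\pi-1\|_{C^k}\le C_{k,\lambda}\,e^{-\lambda^2t}\qquad\text{for }t\ge T_* .
$$

**Remark 1.** The assumption $w\in L^2_{\rm loc}H^2$ cannot be dropped. For $W=0$, the square of a normalized non-constant eigenfunction of the Laplacian is a stationary solution of (3); compare [JM]. It violates all four assertions.

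**Remark 2.** We do not prove that $\Sigma$ is empty. Whether a positive solution can touch zero at an exceptional time, as asked in [BLS], is left open here, even for $d=1$.

### 1.4. Relation to earlier methods

Parts (b) and (c) are analogues for (1) of the theorems of Caffarelli–Kohn–Nirenberg [CKN] and Leray [Le] on the Navier–Stokes equations. Since (1) is invariant under multiplication of $u$ by constants, regularity is decided by $\log u$. The known dissipation estimates for $d\ge2$ carry a positive power of $u$ as a weight, and so they degenerate near the vacuum. Our main contribution consists of two estimates without such a weight, Propositions 3 and 4.

Several tools are borrowed. The equation for $\sqrt u$ and its monotonicity are due to [JM, F1]. Jensen's inequality for the heat semigroup is applied to its nonlinear term in [MSS]. The additional step in (2) is to treat the time of the semigroup as a space variable. The compactness method in Section 3 is classical; see [Li] and, for a fourth order equation, [OR].

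### 1.5. Plan of the paper

In Section 2 we derive the equation for $\sqrt u$. Section 3 contains a local regularity criterion. In Section 4 we prove (2) and deduce bounds on $\log u$. Section 5 gives a stronger bound in three dimensions. Theorem 1 is proved in Section 6.

Functions on $\Omega$ are identified with periodic functions on $\mathbb R^d$, and $\langle f\rangle_A$ denotes the mean of $f$ over $A$. Throughout, $u$ is a weak solution.

## 2. The equation for the square root

### 2.1. A chain rule

For $0\le f\in W^{2,1}(\Omega)$, let
$$
G(f)=\frac{|\nabla^2f|^2}{f}+\frac{|\nabla f|^4}{f^3}.
$$
Both $\nabla f$ and $\nabla^2f$ vanish a.e. on $\{f=0\}$, and expressions of this kind are set to zero there. With $\xi=\nabla\log u$ and $X=\nabla^2\log u$, the quantities
$$
G(u),\qquad u(|X|^2+|\xi|^4),\qquad wG(w)
$$
are comparable up to dimensional constants. By the Lions–Villani inequality $\int|\nabla w|^4/w^2\le C\int|\nabla^2w|^2$, see [LV], they are locally integrable in space-time. We fix the exponents
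$$
p=2+4/d,\qquad \bar p=2+8/d .
$$
The Gagliardo–Nirenberg inequality gives $L^\infty_tL^2_x\cap L^2_tH^2_x\subset L^{\bar p}_{t,x}$, so $w\in L^{\bar p}_{\rm loc}$.

Joint convexity yields $G(e^{\varepsilon\Delta}f)\le e^{\varepsilon\Delta}G(f)$. Generalized dominated convergence therefore gives the following principle.

**(A)** *Let $G(f)\in L^1$. Consider an expression that is continuous in $(x,f,\nabla f,\nabla^2f)$ for $f>0$ and bounded by $C(f+G(f))$. Its value at $e^{\varepsilon\Delta}f$ converges in $L^1$ to its value at $f$ as $\varepsilon\downarrow0$.*

Integral identities between such expressions thus extend from smooth positive functions to $f$.

**Lemma 1.** *Let $\Phi\in C[0,\infty)\cap C^3(0,\infty)$ satisfy $u|\Phi''(u)|+u^2|\Phi'''(u)|\le C$. For every smooth $\psi(t,x)$,*
$$
\frac d{dt}\int\Phi(u)\psi=\int\Phi(u)\partial_t\psi-\int uX:\nabla^2(\Phi'(u)\psi)-\int ub\cdot\nabla(\Phi'(u)\psi) \tag{4}
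$$
*in the sense of distributions on $(0,\infty)$. The last two integrands are expanded by the product and chain rules on $\{u>0\}$.*

*Proof.* The function $u^\varepsilon=e^{\varepsilon\Delta}u$ is smooth in $x$ and bounded away from zero. It satisfies (4) with $uX$ and $ub$ replaced by their mollifications, and
$$
|e^{\varepsilon\Delta}(uX)|^2\le Cu^\varepsilon e^{\varepsilon\Delta}G(u),\qquad |e^{\varepsilon\Delta}(ub)|\le Cu^\varepsilon .
$$
Since $|\Phi'(u)|\le C(1+|\log u|)$, the last two integrands are bounded by
$$
C\big(e^{\varepsilon\Delta}G(u)+u^\varepsilon+u^\varepsilon\log^2u^\varepsilon\big).
$$
This majorant converges a.e. and in $L^1_{\rm loc}$, and its limit vanishes on $\{u=0\}$. We may therefore let $\varepsilon\downarrow0$. ∎

### 2.2. Passing to the square root

The next result is known for $d\le 3$ under the additional assumption $u^{1/4}\in L^2H^2$ [F1]; see also [MSS]. We include a proof for our class of solutions. It interpolates between the dissipation estimates for $\int u\log u$ and for $\int\sqrt u$ from [JM, GST, MSS].

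**Proposition 1.** *One has $G(w)\in L^1_{\rm loc}$ and, in the sense of distributions,*
$$
\partial_tw=-\Delta^2w+\frac{(\Delta w)^2}{w}+Bw,\qquad Bw:=b\cdot\nabla w+\tfrac12(\nabla\cdot b)w. \tag{5}
$$
*Equivalently, $h=w/\sqrt\pi$ satisfies*
$$
\partial_th=-\mathcal L^2h+\frac{(\mathcal Lh)^2}{h}. \tag{6}
$$

*Proof.* Let $\delta>0$ be small. Choose a smooth non-increasing function $\alpha_0:\mathbb R\to[\frac12,1]$ with $|\alpha_0'|\le\delta$ that equals $1$ near $-\infty$ and $\frac12$ on $[0,\infty)$. For $n\in\mathbb N$, put $\alpha(y)=\alpha_0(y+n)$, and define $a_n$ and $\Phi_n$ by
$$
a_n'=\alpha a_n,\quad a_n(0)=1,\qquad u^2\Phi_n''(u)=a_n(\log u),\quad \Phi_n(u)=-4\sqrt u\ \text{ for }u\ge e^{-n}.
$$
Then $a_n(y)\le C_ne^y$, so Lemma 1 applies to $\Phi_n$. Moreover, $a_n(y)\uparrow e^{y/2}$, $|\Phi_n'(u)|\le2u^{-1/2}$, and $\Phi_n\to-4\sqrt u$ uniformly. With $\alpha$ and $a_n$ evaluated at $\log u$,
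$$
uX:\nabla^2\Phi_n'(u)=a_nN_0,\qquad N_0:=|X|^2-(1-\alpha)X[\xi,\xi].
$$

Set $k=\operatorname{tr}X+\alpha|\xi|^2$. Direct computation gives
$$
\begin{aligned}
\nabla\cdot\big(a_n((\operatorname{tr}X)\xi-X\xi)\big)&=a_nN_1,& N_1&:=k\operatorname{tr}X-|X|^2-\alpha X[\xi,\xi],\\
\nabla\cdot\big(a_n|\xi|^2\xi\big)&=a_nN_2,& N_2&:=k|\xi|^2+2X[\xi,\xi].
\end{aligned}
$$
For any smooth function $\beta$ on $[\frac12,1]$, an integration by parts, justified by (A), shows that
$$
\Big|\int a_n\beta(\alpha)N_i\Big|\le C_\beta\,\delta\int a_n(|X|^2+|\xi|^4),\qquad i=1,2. \tag{7}
$$
Let $\theta=(1-\alpha)/\alpha\in[0,1]$ and $\eta=(2\theta-1)/(4d)$. Then
$$
N_0+\theta(N_1+\alpha N_2)-\eta(2N_1+\alpha N_2)=(1-\theta+2\eta)|X|^2+(\theta-\eta)k^2-\eta k\operatorname{tr}X .
$$
The coefficients of $|X|^2$ and $k^2$ are positive, and their product is at least $1/(8d)$. Also $d\eta^2\le1/(16d)$ and $(\operatorname{tr}X)^2\le d|X|^2$. The right-hand side is therefore at least $c(|X|^2+k^2)\ge c'(|X|^2+|\xi|^4)$. By (7), we can fix $\delta=\delta(d)$ such that
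$$
\int a_nN_0\ge c\int a_n(|X|^2+|\xi|^4)\qquad\text{for all }n .
$$

Now use (4) with $\psi=1$. The drift term is $-\int a_nb\cdot\xi$, and $a_n\le w$. Young's inequality gives
$$
\frac d{dt}\int\Phi_n(u)+c\int a_n(|X|^2+|\xi|^4)\le C .
$$
Since $\int\Phi_n(u)$ is bounded, monotone convergence yields $G(w)\in L^1_{\rm loc}$.

For general $\psi=\psi(x)$, the last two integrands in (4) are bounded by $C(w+G(w))$, uniformly in $n$. In the limit,
$$
\frac d{dt}\int w\psi=-\frac12\int uX:\nabla^2\frac\psi w-\frac12\int ub\cdot\nabla\frac\psi w=\int\Big(-\Delta w\Delta\psi+\frac{(\Delta w)^2}w\psi+\psi Bw\Big).
$$
The second equality is an integration by parts for smooth positive $w$, and it extends by (A) with $f=w$. This proves (5).

Finally, $\mathcal A=\Delta-W/2$ satisfies $\mathcal A(\sqrt\pi h)=\sqrt\pi\mathcal Lh$. Expanding $-\mathcal A^2w+(\mathcal Aw)^2/w$ gives the right-hand side of (5), and (6) follows. ∎

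From now on we use the representatives of $w$ and $h$ that are weakly continuous in time.

## 3. A local regularity criterion

Given $z_0=(t_0,x_0)$, $r>0$ with $r^4<t_0$, and $c>0$, the pair
$$
c^{-1}w(t_0+r^4t,x_0+rx),\qquad r^3b(x_0+rx)
$$
again satisfies (3) and (4) on $Q_1:=Q_1(0)$. If $r^3\|b\|_\infty\le1$, we call it a *rescaled solution* and denote it again by $(w,b)$.

### 3.1. Local entropy estimate

**Lemma 2.** *Every rescaled solution satisfies, for $0<\sigma<\rho\le1$,*
$$
\|w-1\|_{L^{\bar p}(Q_\sigma)}^2+\|\nabla w\|_{L^2(Q_\sigma)}^2\le\frac{C}{(\rho-\sigma)^4}\int_{Q_\rho}\big(|w-1|^2+|w-1|^p+|b|^2\big), \tag{8}
$$
*and also*
$$
\|w\|_{L^{\bar p}(Q_{1/2})}\le C\|w\|_{L^1(Q_1)}. \tag{9}
$$
*The constants depend only on $d$.*

*Proof.* Put $K=(\rho-\sigma)^{-1}$. Let $\zeta$ be a cutoff between $Q_\sigma$ and $Q_\rho$ with $|\nabla\zeta|^4+|\nabla^2\zeta|^2+|\partial_t\zeta|\le CK^4$. Denote the integrand on the right of (8) by $Y$. The function $\Phi(u)=u\log u-u+1$ satisfies
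$$
(w-1)^2\le\Phi(u),\qquad \Phi(u)+u\log^2u+u|b|^2\le CY .
$$
Thus (4) with $\psi=\zeta^4$ and Young's inequality give
$$
\frac d{dt}\int\zeta^4\Phi(u)+\frac12\int\zeta^4u|X|^2\le CK^2\int\zeta^2|\nabla w|^2+CK^4\int_{B_\rho}Y .
$$
The identity $\int\nabla\cdot(\zeta^4u|\xi|^2\xi)=0$ controls $\int\zeta^4u|\xi|^4$, and hence
$$
\int\zeta^4|\nabla^2w|^2\le C\int\zeta^4u|X|^2+CK^2\int\zeta^2|\nabla w|^2 .
$$
One more integration by parts shows that, for any $\varepsilon>0$,
$$
K^2\int\zeta^2|\nabla w|^2\le\varepsilon\int\zeta^4|\nabla^2w|^2+C_\varepsilon K^4\int_{B_\rho}(w-1)^2 .
$$
These three inequalities bound the squared norm of $\zeta^2(w-1)$ in $L^\infty L^2\cap L^2H^2$ by the right-hand side of (8). This proves (8).

Applying (8) to $w/\|w\|_{L^p(Q_\rho)}$ and interpolating, we get
$$
\|w\|_{L^{\bar p}(Q_\sigma)}\le CK^2\|w\|_{L^p(Q_\rho)}\le\tfrac12\|w\|_{L^{\bar p}(Q_\rho)}+CK^N\|w\|_{L^1(Q_1)}
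$$
with some $N=N(d)$. The standard iteration lemma [G, Lemma 6.1] gives (9). ∎

### 3.2. The criterion

**Proposition 2.** *There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. If $r^4<t_0$ and, for some $c>0$,*
$$
\big\langle|w/c-1|\big\rangle_{Q_r(z_0)}+r^3\|b\|_\infty\le\varepsilon_0, \tag{10}
$$
*then $w$ is smooth in $Q_{r/4}(z_0)$, and $c/2\le w\le2c$ there. On $Q_{r/8}(z_0)$, each derivative of $w/c$ is bounded in terms of its order, $r$, $d$ and $W$.*

*Proof. Step 1: decay of the excess.* For a rescaled solution, set
$$
E=\big\langle|w-1|^p\big\rangle_{Q_1}^{1/p}+\|b\|_\infty^{1/2}.
$$
Interior estimates for $\partial_t+\Delta^2$ provide a constant $C_0$ with the following property. Every solution $f$ of $\partial_tf+\Delta^2f=0$ in $Q_{1/2}$ with $\int_{Q_{1/2}}|f|^p\le|Q_1|$ satisfies $|f(0)|\le C_0$, and $|f-f(0)|\le C_0\vartheta$ on $Q_\vartheta$ for $\vartheta\le\frac14$. Fix such a $\vartheta$ with $C_0\vartheta+\vartheta^{3/2}<\vartheta^{3/4}$.

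We claim that if $E$ is small enough, there is $c$ with $|c-1|\le C_0E$ such that rescaling with radius $\vartheta$ and factor $c$ produces an excess $E'\le\vartheta^{3/4}E$.

Otherwise there are counterexamples $(w_n,b_n)$ with $0<E_n\to0$. By (8), the functions $f_n=(w_n-1)/E_n$ are bounded in $L^{\bar p}\cap L^2H^1$ on $Q_{1/2}$. The functions $g_n=(u_n-1)/(2E_n)=f_n+E_nf_n^2/2$ are then bounded in $L^1W^{1,1}$, and
$$
\partial_tg_n+\Delta^2g_n=\nabla^2:(2E_n\nabla f_n\otimes\nabla f_n)+\nabla\cdot\frac{u_nb_n}{2E_n}.
$$
Both differentiated expressions on the right tend to zero in $L^1(Q_{1/2})$. By the Aubin–Lions–Simon lemma [S], a subsequence of $g_n$ converges in $L^1(Q_{1/2})$ to a solution $f$ as above. Then $f_n\to f$ in $L^1$, and also in $L^p$ because $p<\bar p$. The choice $c_n=1+E_nf(0)$ gives $\limsup E_n'/E_n\le C_0\vartheta+\vartheta^{3/2}$, a contradiction.

*Step 2: iteration.* Rescale so that $z_0=0$ and $r=c=1$ in (10). By (9) and interpolation, $\|w-1\|_{L^p(Q_{1/2})}$ is as small as we wish if $\varepsilon_0$ is small. We can thus iterate Step 1, starting from $Q_{1/4}(z)$ for any $z\in Q_{1/4}$.

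The excess decays geometrically, and the product of the factors $c$ converges to a number in $[\frac12,2]$. At Lebesgue points this number is $w(z)$. Applying (8) at each scale, we also find
$$
\big\langle|\nabla w|^2\big\rangle_{Q_\rho(z)}\le C\rho^{-1/2}\qquad\text{for }z\in Q_{1/4},\ \rho\le\tfrac18. \tag{11}
$$

*Step 3: smoothness.* Let $\Gamma$ be the fundamental solution of $\partial_t+\Delta^2$, and let $F=4\nabla w\otimes\nabla w$. Take a cutoff $\zeta$ supported in $Q_{1/4}$. In the interior of $\{\zeta=1\}$, the function $u$ differs from
$$
\nabla^2\Gamma*(\zeta F)+\nabla\Gamma*(\zeta ub)
$$
by a solution of the homogeneous equation, which is smooth.

We have $|\nabla^j\Gamma(t,x)|\le C_j(|x|+|t|^{1/4})^{-d-j}$. By (11), the dyadic shell of radius $\rho$ contributes at most $C\rho^{1/2}$ to $\nabla^3\Gamma*(\zeta F)$. Hence $\nabla u$ is locally bounded, and so is $F=\nabla u\otimes\nabla u/u$.

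Parabolic Calderón–Zygmund estimates now give $\nabla^2u\in L^q_{\rm loc}$ for all $q<\infty$, and thus $\nabla F\in L^q_{\rm loc}$. Differentiating (3) and repeating the argument, we obtain all spatial derivatives. The equation then gives the time derivatives. All these estimates are quantitative. ∎

## 4. Estimates along the Fokker–Planck flow

### 4.1. The hidden heat inequality

Since $P_s$ is conjugate to $e^{s(\Delta-W/2)}$ and $W$ is bounded,
$$
C^{-1}e^{s\Delta}f\le P_sf\le Ce^{s\Delta}f\qquad\text{for }f\ge0,\ 0<s\le2. \tag{12}
$$
Put $H(t,s,x)=P_sh(t)(x)$, $L=\log H$, and $M(t)=\int h(t)\,d\pi\le1$.

**Lemma 3.** *The function $M$ is non-decreasing. For every $\tau>0$,*
$$
M(t)\ge c_\tau>0,\qquad |L(t,s,x)|\le C_\tau/s\qquad\text{for }t\ge\tau,\ 0<s\le2. \tag{13}
$$
*Moreover, $L$ is smooth in $(s,x)$ and locally absolutely continuous in $t$, and*
$$
\mu:=\partial_tL+\partial_s^2L\ge0. \tag{14}
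$$

*Proof.* By (6),
$$
M'=\int\frac{(\mathcal Lh)^2}{h}\,d\pi\ge0. \tag{15}
$$
Cover a thin time slab around $t=\tau/2$ by finitely many small cylinders, and apply (9) on each of them. Since $\|w(t)\|_{L^2}=1$ for a.e. $t$, this gives $1\le C_\tau\|w\|_{L^1((0,\tau)\times\Omega)}\le C_\tau' M(\tau)$. The bound on $L$ now follows from (12).

Applying $P_s$ to (6) and using $\partial_sH=\mathcal LH$, we obtain $\partial_tH=-\partial_s^2H+P_s((\mathcal Lh)^2/h)$. Therefore
$$
\partial_tL+\partial_s^2L=\frac{P_s\big((\mathcal Lh)^2/h\big)}{P_sh}-\Big(\frac{P_s\mathcal Lh}{P_sh}\Big)^2 .
$$
Since $\mathcal Lh=0$ a.e. on $\{h=0\}$, the Cauchy–Schwarz inequality shows that this is non-negative. ∎

### 4.2. Bounds on the logarithm

**Proposition 3.** *Let $I\subset(0,\infty)$ be a compact interval and $0\le\chi\in C_c^\infty(0,\infty)$. For all $0<s\le1$ and $x\in\Omega$,*
$$
\int\chi(t)L(t,s,x)\,dt\ge-C_\chi, \tag{16}
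$$
$$
\int_I\|L(t,s)\|_{H^1}^2\,dt\le C_I,\qquad \int_0^1\!\!\int_I\!\int\mu\,d\pi\,dt\,ds\le C_I. \tag{17}
$$
*Moreover, $h>0$ a.e., and $v=\log h$ satisfies (16) and the first bound in (17) in place of $L$. Finally, $J:=L-P_sv$ is non-negative, and*
$$
\int_I\!\int\big(J+|P_sv-v|^2\big)\,d\pi\,dt\le C_I\,s. \tag{18}
$$

*Proof.* Fix $x$ and let $\varphi(s)=\int\chi L\,dt$. By (14),
$$
\varphi''(s)=\int\chi\mu\,dt+\int\chi'L\,dt. \tag{19}
$$
By (13), we have $\varphi''\ge-C/s$, and $|\varphi|\le C$ on $[1,2]$. The mean value theorem gives $\varphi'(s_0)\le C$ for some $s_0\in[1,2]$. Consequently $\varphi'(s)\le C(1+|\log s|)$ on $(0,1]$. Integration from $s$ to $1$ proves (16).

By Jensen's inequality, $\bar L(t,s):=\int L\,d\pi\le\log M(t)\le0$. So (16), applied with a cutoff equal to one on $\operatorname{supp}\chi$, together with (13), gives
$$
\int_{\operatorname{supp}\chi}|\bar L(t,s)|\,dt\le C\qquad\text{for }0<s\le2 .
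$$
Let $\bar\varphi=\int\chi\bar L\,dt$. From (19) and from $\partial_sL=\mathcal LL+|\nabla L|^2$ we get
$$
\bar\varphi''\ge\iint\chi\mu\,d\pi\,dt-C,\qquad \bar\varphi'=\iint\chi|\nabla L|^2\,d\pi\,dt .
$$
Integrate the inequality from $s$ to a point of $[1,2]$ at which $\bar\varphi'\le C$. With $\chi=1$ on $I$, this bounds both $\int_I\int|\nabla L|^2$ and the integral of $\mu$.

Since $\int H\,d\pi\ge c$ and $\int H^2\,d\pi\le1$, the set $\{H\ge c/2\}$ has $\pi$-measure at least $c^2/4$. Poincaré's inequality and $L\le H$ thus give $\|L\|_{L^2}\le C(1+\|\nabla L\|_{L^2})$. This completes the proof of (17).

As $s\downarrow0$, we have $H\to h$ in $L^2(I\times\Omega)$. By (17) and Fatou's lemma, $h>0$ a.e., and $L\rightharpoonup v$ in $L^2(I;H^1)$. The bounds on $v$ follow. Jensen's inequality gives $J\ge0$, and
$$
\int_I\!\int J\,d\pi\,dt=\int_I\!\int(L-v)\,d\pi\,dt=\int_0^s\!\!\int_I\!\int|\nabla L|^2\,d\pi\,dt\,ds'\le Cs .
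$$
Finally, $\|P_sv-v\|_{L^2(\pi)}^2\le s\|\nabla v\|_{L^2(\pi)}^2$ by the spectral theorem. ∎

## 5. Spherical means in three dimensions

In this section $d=3$. The bound $\log u\in H^1$ does not exclude isolated zeros. We gain one more power of the length scale by replacing $P_s$ with spherical means.

**Proposition 4.** *There is a non-negative $g\in L^1_{\rm loc}((0,\infty)\times\Omega)$ such that, for a.e. $(t,x)$,*
$$
\big|\log\langle w(t)\rangle_{B_r(x)}-\log w(t,x)\big|^2\le r^3g(t,x)\qquad\text{for all }0<r\le1. \tag{20}
$$

We work with the regularization $f=\sqrt\pi\,P_\varepsilon h$ for $0<\varepsilon\le1$. It is positive and smooth in $x$. Inequality (14) at $s=\varepsilon$ says precisely that
$$
\partial_tf\ge-\Delta^2f+\frac{(\Delta f)^2}{f}+Bf. \tag{21}
$$
All constants in this section are independent of $\varepsilon$.

### 5.1. Two preparatory lemmas

**Lemma 4.** *For every compact interval $I\subset(0,\infty)$ and a.e. $t\in I$, one has $\|f(t)\|_{H^1}\le C_I$ and $\int f(t)\,dx\ge c_I>0$.*

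*Proof.* The lower bound follows from (13). Since $\|f\|_{H^1}\le C\|w\|_{H^1}$, it remains to bound $w$.

Let a tilde denote translation by $a\in\mathbb R^3$. The operators $B$ and $\tilde B$ are skew-symmetric, so (21) gives
$$
\frac d{dt}\int f\tilde f\ge\int f\tilde f\Big(\frac{\Delta f}f-\frac{\Delta\tilde f}{\tilde f}\Big)^2+\int(\tilde f-f)(B-\tilde B)f\ge-C|a|^2\|w\|_{H^1}^2 .
$$
Integrate in time, let $\varepsilon\downarrow0$, and use $\|\tilde w-w\|_{L^2}^2=2-2\int w\tilde w$. Dividing by $|a|^2$ and letting $a\to0$ along the coordinate axes, we find for a.e. $t_0<t$ that
$$
\|\nabla w(t)\|_{L^2}^2\le\|\nabla w(t_0)\|_{L^2}^2+C\int_{t_0}^t\|w\|_{H^1}^2 .
$$
By (8) and (9), $w$ is bounded in $L^2_{\rm loc}H^1$. Averaging over $t_0$ finishes the proof. ∎

Define
$$
m(t,x,r)=\langle f(t)\rangle_{\partial B_r(x)},\qquad \phi=\partial_r\log m,\qquad q=\frac{\Delta f}{f}(t,x),
$$
and write primes for derivatives in $r$. The function $m$ extends to a smooth even function of $r$, and $\log m=\log f+qr^2/6+O(r^4)$. The remainder
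$$
D:=\log f+\frac{r^2}6q-\log m
$$
has a sign on average.

**Lemma 5.** *For every $r>0$,*
$$
0\le\int_\Omega D\,dx\le\frac{r^2}6\int_\Omega|\nabla\log f|^2\,dx .
$$

*Proof.* We have $\int q=\int|\nabla\log f|^2$, so the upper bound is Jensen's inequality.

Onofri's inequality [O] states that every smooth function $\psi$ on the unit sphere $S^2$ satisfies
$$
\log\langle e^\psi\rangle_{S^2}\le\langle\psi\rangle_{S^2}+\tfrac14\big\langle|\nabla_{S^2}\psi|^2\big\rangle_{S^2}.
$$
Apply it to $\psi(\nu)=\log f(x+r\nu)$ and integrate over $x\in\Omega$. For a fixed vector $e$, the mean of $|e|^2-(e\cdot\nu)^2$ over $\nu\in S^2$ is $\frac23|e|^2$. Translation invariance therefore gives
$$
\int\log m\le\int\log f+\frac14\cdot\frac23\,r^2\int|\nabla\log f|^2,
$$
which is the lower bound. ∎

**Remark 3.** Below, $D$ is integrated against $r^{-4}\,dr$. Any constant larger than $\frac14$ in Onofri's inequality would therefore leave a divergent term.

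### 5.2. Proof of Proposition 4

Average (21) over $\partial B_r(x)$. The mean of $\Delta f$ is $\Delta_rm:=m''+2m'/r$, and the mean of $(\Delta f)^2/f$ is at least $(\Delta_rm)^2/m$. For the drift, write $Bf=\nabla\cdot(bf)-\frac12(\nabla\cdot b)f$ and split off the constant vector $b(x)$. The divergence theorem gives
$$
\partial_tm\ge-\Delta_r^2m+\frac{(\Delta_rm)^2}m+b(x)\cdot\nabla_xm+\frac{(r^2F)'}{r^2}-Cm, \tag{22}
$$
where $F$ is the mean of $(b-b(x))\cdot\nu\,f$ over $\partial B_r(x)$ and $\nu$ is the outer normal. In particular, $|F|\le Crm$.

A direct calculation shows that
$$
\begin{aligned}
\frac{\Delta_r^2m}m-\Big(\frac{\Delta_rm}m\Big)^2
&=\phi'''+2\phi'^2+4\phi\phi''+4\phi^2\phi'+\frac{4\phi''+8\phi\phi'}r-\frac{4\phi^2}{r^2}\\
&=\Psi_0'-2\phi'^2+\frac{8\phi}{r^3},
\end{aligned}
$$
where
$$
\Psi_0=\phi''+4\phi\phi'+\frac43\phi^3+\frac{4(\phi'+\phi^2)}r+\frac{4\phi}{r^2}.
$$
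Set $\Psi=\Psi_0-\frac{8q}{3r}-\frac{8D}{r^3}$. Since $\phi=qr/3+O(r^3)$ and $D=O(r^4)$, we have $\Psi\to0$ as $r\downarrow0$. Using $D'=qr/3-\phi$, we turn (22) into
$$
2\phi'^2+\frac{24D}{r^4}\le\partial_t\log m-b\cdot\nabla_x\log m+\Psi'-\frac{(r^2F)'}{r^2m}+C. \tag{23}
$$

Fix a cutoff $0\le\chi\in C_c^\infty(0,\infty)$ and consider $t\in\operatorname{supp}\chi$. The spherical mean is the Fourier multiplier $\sin(r|k|)/(r|k|)$. For $r\ge1$, Lemma 4 thus gives
$$
r\Big\|m-\int f\Big\|_{H^2}+\|m'\|_{H^1}+\|m''\|_{L^2}\le C,
$$
with norms taken in $x$. Since $H^2\subset L^\infty$ and $\int f\ge c$, we can fix $R\ge1$ such that $m\ge c/2$ for $r\ge R$. It follows that
$$
\|\phi\|_{L^6}+\|\phi'\|_{L^2}\le C\qquad\text{for }R\le r\le2R. \tag{24}
$$

Let $\omega(r)\geq 0$ be smooth, equal to one on $[0,R]$, and supported in $[0,2R)$. Multiply (23) by $\chi\omega$ and integrate with respect to $dr\,dx\,dt$. By Lemma 5, the term containing $D$ is non-negative. We estimate the terms on the right in turn.

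*The first two terms.* Integrate by parts in $t$ and $x$. Since $\langle\log f\rangle_{\partial B_r}\le\log m\le m$, we have $\|\log m\|_{L^1}\le\|\log f\|_{L^1}+C$. Both terms are therefore bounded, by (17).

*The term $\Psi'$.* We have $\int\omega\Psi'\,dr=-\int_R^{2R}\omega'\Psi\,dr$. The contribution of $\Psi_0$ is bounded by (24), after one more integration by parts for $\phi''$. After integration in $x$, the contributions of $q$ and $D$ are bounded by $C\|\nabla\log f\|_{L^2}^2$, by Lemma 5. This is controlled by (17).

*The term containing $F$.* We have
$$
\Big|\int\omega\frac{(r^2F)'}{r^2m}\,dr\Big|=\Big|\int\frac Fm\Big(\omega\phi+\frac{2\omega}r-\omega'\Big)dr\Big|\le C+C\int_0^{2R}|\phi|\,dr .
$$
On $[R,2R]$ we use (24). On $[0,R]$ we use $\phi(0)=0$, which gives
$$
|\phi(r)|^2\le r\,g_\varepsilon,\qquad g_\varepsilon(t,x):=\int_0^R\phi'^2\,dr. \tag{25}
$$
This part is absorbed into the left-hand side by Young's inequality.

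We conclude that $\iint\chi g_\varepsilon\,dx\,dt\le C$. By (25), $|\log m-\log f|^2\le r^3g_\varepsilon$ for $r\le1$. The mean over $B_r(x)$ is an average of means over smaller spheres, so it obeys the same bound.

Let $\varepsilon\downarrow0$ along a sequence for which $f\to w$ a.e., and put $g=\liminf g_\varepsilon$. Then (20) holds, and $g\in L^1_{\rm loc}$ by Fatou's lemma. ∎

## 6. Proof of the main theorem

Since $\log u=2v-V$, part (a) is contained in Proposition 3.

### 6.1. The size of the singular set

It suffices to prove (b) for small $r$. Let $I'\subset(0,\infty)$ be a compact interval containing $I$ in its interior, and define
$$
e_r(t,x)=\int_1^2\big(J+|P_sv-v|^2+r^4\mu\big)\Big|_{s=\sigma r^2}\,d\sigma .
$$
By (17) and (18),
$$
\int_{I'}\!\int e_r\,dx\,dt\le Cr^2. \tag{26}
$$
We show that there is $\varepsilon\in(0,1)$ such that, for small $r$, the condition
$$
\frac1{2r^4}\int_{t_0-r^4}^{t_0+r^4}e_r(t,x_0)\,dt\le\varepsilon \tag{27}
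$$
implies (10). In the argument below, $e_r$, $L$, $J$, $\mu$ and $v$ are evaluated at $x_0$, and $s=\sigma r^2$.

*Variation in time.* Take $0\le\omega\in C_c^\infty(1,2)$ with integral one, and let $\ell(t)=\int\omega(\sigma)L\,d\sigma$. Since $L-v=J+(P_sv-v)$,
$$
\int_1^2|L-v|\,d\sigma\le e_r+\sqrt{e_r}. \tag{28}
$$
By (14), and because $\int\omega''=0$,
$$
r^4\ell'(t)=\int\omega\,r^4\mu\,d\sigma-\int\omega''(L-v)\,d\sigma .
$$
Thus $r^4|\ell'|\le C(e_r+\sqrt{e_r})$, and (27) yields
$$
|\ell(t)-\ell(t_0)|\le C\sqrt\varepsilon\qquad\text{for }|t-t_0|\le r^4. \tag{29}
$$

*Variation in space.* Let $\nu_s$ be the probability measure with $\int\psi\,d\nu_s=P_s\psi(x_0)$. By (12), its density is at least $cr^{-d}$ on $B_r(x_0)$. The function $h(t)e^{-L}$ is a probability density with respect to $\nu_s$, and $-\int\log(he^{-L})\,d\nu_s=J$. Pinsker's inequality therefore gives
$$
\big\langle|h(t)e^{-L}-1|\big\rangle_{B_r(x_0)}\le C\min(1,\sqrt J)\qquad\text{for all }\sigma\in[1,2]. \tag{30}
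$$
If $e_r(t)\le1$, then (28) provides a $\sigma$ with $\sqrt J+|L-\ell(t)|\le C\sqrt{e_r}$. If $e_r(t)>1$, we choose $\sigma$ with $L\le\ell(t)$, and (30) gives $\langle h(t)\rangle_{B_r(x_0)}\le Ce^{\ell(t)}$. In both cases,
$$
\big\langle|h(t)e^{-\ell(t)}-1|\big\rangle_{B_r(x_0)}\le C\sqrt{e_r(t)}. \tag{31}
$$

*Conclusion.* Put $c=\sqrt{\pi(x_0)}\,e^{\ell(t_0)}$. From (27), (29) and (31) we obtain
$$
\big\langle|w/c-1|\big\rangle_{Q_r(z_0)}\le C(\sqrt\varepsilon+r).
$$
For $\varepsilon$ and $r$ small, Proposition 2 shows that $Q_{r/4}(z_0)$ does not meet $\Sigma$. By (26) and Chebyshev's inequality, the points of $I\times\Omega$ that violate (27) form a set of measure at most $Cr^2$. This proves the estimate in (b).

Since $|Q_r|=c_dr^{d+4}$, every compact part of $\Sigma$ can be covered by $O(r^{-d-2})$ cylinders of radius $r$. The bound on the dimension follows.

### 6.2. Regularity at almost every time

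A solution in dimension $d<3$ can be regarded as a solution in dimension three, so let $d=3$. Almost every $t_0$ has the following properties:

- it is a Lebesgue point of the map $t\mapsto w(t)\in H^2\subset C^{1/2}$;
- $w(t_0)>0$ a.e., and $g(t_0)\in L^1(\Omega)$;
- (20) holds at $t_0$ for a.e. $x$.

Fix such a $t_0$ and any $x_0\in\Omega$. Write $A(x,\rho)=\langle w(t_0)\rangle_{B_\rho(x)}>0$.

Let $\kappa\in(0,1)$. For each small $\rho$ there is a point $x\in B_{\kappa\rho}(x_0)$ at which (20) holds and
$$
\rho^3g(t_0,x)\le C\kappa^{-3}\int_{B_{\kappa\rho}(x_0)}g(t_0).
$$
The right-hand side tends to zero with $\rho$. By (20), the ratio of $A(x,(2+\kappa)\rho)$ to $A(x,(1-\kappa)\rho)$ therefore tends to one. Inclusion of balls gives
$$
A(x_0,2\rho)\le(1+\kappa/2)^3A(x,(2+\kappa)\rho),\qquad A(x_0,\rho)\ge(1-\kappa)^3A(x,(1-\kappa)\rho).
$$
Choosing $\kappa$ small, we find $A(x_0,2\rho)\le2^{1/4}A(x_0,\rho)$ for all small $\rho$. Hence $A(x_0,2^{-j})\ge c\,2^{-j/4}$ for large $j$, with some $c>0$.

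If $w(t_0,x_0)$ were zero, Hölder continuity would give $A(x_0,2^{-j})\le C2^{-j/2}$, a contradiction. So $w(t_0,x_0)>0$.

Because $t_0$ is a Lebesgue point, the mean of $|w-w(t_0,x_0)|$ over $Q_r(t_0,x_0)$ tends to zero with $r$. Proposition 2 applies with $c=w(t_0,x_0)$. Thus $\{t_0\}\times\Omega$ does not meet $\Sigma$. Since $\Omega$ is compact, the set $\mathcal R$ of times with this property is open. This proves (c).

### 6.3. Long-time behavior

For a.e. $t$ we have $\|h-M\|_{L^2(\pi)}^2=1-M^2$ and $\|h-1\|_{L^2(\pi)}^2=2(1-M)$.

By (12), the kernel of $P_1$ is bounded below. So $P_s$ decays exponentially on functions of mean zero in $L^1(\pi)$, and $\mathcal L^{-1}$ is bounded on that space. From (15) and the Cauchy–Schwarz inequality,
$$
M'\ge\|\mathcal Lh\|_{L^1(\pi)}^2\ge c\,\|h-M\|_{L^1(\pi)}^2 .
$$
By (9), $h$ is bounded in $L^{\bar p}((t,t+1)\times\Omega)$, uniformly for $t\ge1$. Interpolation gives some $\kappa>0$ with
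$$
1-M(t+1)^2\le\int_t^{t+1}\|h-M\|_{L^2(\pi)}^2\le C\big(M(t+1)-M(t)\big)^\kappa .
$$
For one of the times $t=1,\dots,n$, the increment on the right is at most $1/n$. Since $M$ is monotone, $M(t)\to1$ as $t\to\infty$, uniformly over all weak solutions.

We can therefore choose first $r$ and then $T_*$ such that (10) holds with $c=\sqrt{\pi(x_0)}$ for all $t_0\ge T_*$ and $x_0\in\Omega$. By Proposition 2, $h$ is smooth and positive for $t\ge T_*$, with uniform bounds on all derivatives. Interpolation yields
$$
\|h-1\|_{C^k}\le C_{k,\eta}\|h-1\|_{L^2(\pi)}^{1-\eta}\qquad\text{for every }\eta\in(0,1). \tag{32}
$$
In particular, $\|h\|_\infty\to1$. By (15) and the definition of $\lambda_*$,
$$
M'\ge\frac{\lambda_*^2\,(1+M)}{\|h\|_\infty}\,(1-M).
$$
It follows that $1-M(t)\le C_\lambda e^{-2\lambda^2t}$ for every $0<\lambda<\lambda_*$. Together with (32) and $u/\pi=h^2$, this proves (d). ∎
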